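# Strongest Algebraic Invariants of Differential Ghosts

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article proves that the strongest algebraic invariant is computable for every polynomial system of differential equations built from vectorial differential ghosts. These are the block triangular systems in which each block is linear in its own variables, with arbitrary polynomial dependence on earlier blocks. Their safety problem is undecidable. The algorithm needs no template or degree bound, and it accepts semialgebraic initial conditions and evolution domains. It also computes all rational first integrals, and all algebraic relations among the functions that such systems generate.

The proof rests on two results. First, ghosts can be regrouped into layers so that every layer after the first is irregular at infinity over the preceding one. Second, this irregularity bounds the degrees of the relations that later ghosts can satisfy.

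## 1 Introduction

An invariance proof for an ordinary differential equation (ODE) has two parts: an invariant must be found, and it must be checked. Platzer and Tan [17] settled the second part. They showed that differential dynamic logic (dL) proves or refutes every semialgebraic candidate invariant of a polynomial ODE. They identify the search for invariants as the challenge that remains.

For algebraic invariants, this search has a precise goal. Among the algebraic invariants containing a given initial set there is a *strongest* one, which implies all the others. Template methods find invariants up to a chosen degree, but they cannot tell when to stop raising that degree.

Discrete programs suggest what to hope for. Reachability is undecidable for affine programs, yet their strongest algebraic invariants are computable [10]. This article proves a result of that kind for nonlinear ODEs.

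A *ghost system* is a polynomial ODE whose variables split into blocks $x_1,\dots,x_m$ such that
$$x_i'=A_i(x_1,\dots,x_{i-1})\,x_i+b_i(x_1,\dots,x_{i-1}).\tag{1}$$
These are the systems obtained from the empty system by repeatedly adding vectorial differential ghosts [17]. The number of blocks, their sizes and the degrees are arbitrary. An example is
$$t'=1;\qquad a'=b,\ b'=ta;\qquad y'=z,\ z'=(a^2+tb)\,y,$$
whose last block has Airy functions in its coefficients.

Dimension and degree do not bound the degree of the strongest invariant. For even $N>0$, the solution of $t'=1,\ y'=z,\ z'=tz-Ny$ from $(0,1,0)$ traces an algebraic curve of degree $N$, because $y$ is a multiple of a Hermite polynomial.

The contributions are as follows.

1. The strongest algebraic invariant of every ghost system is computable, for all semialgebraic initial sets and evolution domains (Theorem 6.2). The algorithm also halts on all polynomial ODEs whose solutions are algebraic over solutions of ghost systems, without being given such a representation.
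2. Strongest algebraic invariants under arbitrary switching, and all rational first integrals, are computable for ghost systems (Corollaries 6.3 and 6.4).
3. All algebraic relations among functions generated by ghosts are computable (Theorem 6.1). For equations with polynomial coefficients, this extends Hrushovski's algorithm for differential Galois groups [9] from one linear system to towers of any height.

The main obstacle is to find first-order factors of a linear equation whose coefficients are themselves ghosts. Over rational functions, Fuchs' relation bounds the number of apparent singularities of such a factor. Over a ghost with a semisimple Galois group, these singularities form a divisor on a flag variety, and the local exponents do not constrain its degree. Theorem 4.3 bounds the degree by comparing the fastest and slowest solutions at an irregular singularity. Theorem 3.4 shows that, after regrouping, the required singularities always exist.

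The problem for arbitrary polynomial ODEs is not solved here, and no complexity bound is claimed.

## 2 Background

This section fixes notation and states the standard results that are used.

### 2.1 Invariants

Input ODEs and semialgebraic sets have rational coefficients. An *algebraic invariant* of $x'=f(x)\,\&\,Q$ is a real zero set $Z$ of real polynomials such that $Z\to[x'=f(x)\,\&\,Q]Z$ is valid. That is, solutions starting in $Z$ stay in $Z$ for as long as they have stayed in the domain $Q$. Algebraic invariants are closed under intersection, so there is a least one containing a given set $I$. It is the *strongest algebraic invariant* for $I$.

### 2.2 Effectivity

Throughout, $C$ is the algebraic closure of an explicitly presented finitely generated extension of $\mathbb Q$. An *explicit field* is a finitely generated differential field over $C$ with constant field $C$. It is given by generators, their ideal of relations and their derivatives. Derivatives are written $f'$ or $Df$, and $\operatorname{dlog}f=f'/f$.

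The standard algorithms for factorization, elimination, irreducible decomposition, divisors and linear algebraic groups are used freely [6, 8]. So is the computation of linear relations over $\mathbb Q$ or over a given explicit subfield.

A *Noetherian series* is an element of $C[[t]]$ given as a polynomial in the solution of a polynomial initial value problem over $C$.

**Lemma 2.1 (Zero test).** *Equality of Noetherian series is decidable, and their $C$-linear relations are computable.*

*Proof.* Some Lie derivative of the given polynomial lies in the ideal of the preceding ones [7, 17]. The series is zero exactly if those preceding ones vanish at the initial point. For linear relations, compute the relations modulo $t^n$ for increasing $n$, until a basis of them passes the zero test. ∎

### 2.3 Picard–Vessiot Theory

For an $r\times r$ matrix $A$ over $C[[t]]$, let $Y_A$ be the solution of $Y'=AY$ with $Y(0)=1$. Let $k\subseteq C((t))$ be a differential field containing $C$ and the entries of $A$. Then
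$$P=k[Y_A,1/\det Y_A]$$
is a *Picard–Vessiot ring*. Write $K$ for its fraction field. The following facts are from [18, Chapters 1 and 2].

- The ring $P$ is *simple*: its only differential ideals are $0$ and $P$.
- The Galois group of $K/k$ is an algebraic group $G\subseteq\mathrm{GL}_r(C)$, acting by $Y_A\mapsto Y_Ag$. The scheme $\operatorname{Spec}P$ is a $G$-torsor over $k$, and it equals $Y_AG$ over $K$.
- Closed subgroups correspond to intermediate differential fields. The identity component $G^\circ$ corresponds to the algebraic closure of $k$ in $K$, which lies in $P$.
- The functor $V\mapsto(P\otimes_CV)^G$ is a tensor equivalence from representations of $G$ to the differential modules over $k$ that become trivial over $K$.

For a connected group $H$, let $H^t$ be the intersection of the kernels of its characters.

**Theorem 2.2 (Hrushovski [9]; see [5, Corollary B.15]).** *There is a computable function $d(r)$ with the following property. Every algebraic group $G\subseteq\mathrm{GL}_r(C)$ lies in an algebraic group $\tilde H\subseteq\mathrm{GL}_r(C)$ that is defined by polynomials of degree at most $d(r)$ and satisfies $(\tilde H^\circ)^t\subseteq G^\circ$.*

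## 3 A Normal Form for Ghosts

The order in which ghosts are introduced may be wasteful, since a late ghost can sometimes be defined much earlier. This section shows that a ghost can be moved down whenever it is regular at infinity.

### 3.1 Heights and Towers

Let $\mathcal G_0=C$. Let $\mathcal G_{i+1}\subseteq C[[t]]$ be generated over $\mathcal G_i$ by $1/\det Y_A$ and the entries of $Y_A$, for all square matrices $A$ over $\mathcal G_i$. Elements of $\mathcal G=\bigcup_i\mathcal G_i$ are *ghost functions*. Adding a constant coordinate makes each block of (1) homogeneous, so all solutions of (1) from points over $C$ have components in $\mathcal G_m$.

A *tower* is a sequence of rings
$$R_0=C,\qquad R_{i+1}=R_i[Y_{A_i},1/\det Y_{A_i}]\quad(0\le i<h),$$
where $A_i$ is a matrix over $R_i$. Write $K_i$ for the fraction field of $R_i$. Write $P_i$ and $G_i$ for the Picard–Vessiot ring and the Galois group of $A_i$ over $K_i$.

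Given finite sets $S_i\subseteq\mathcal G_i$ for $i\le h$, there is a tower with $S_i\subseteq R_i$. Indeed, one block diagonal matrix $A_{h-1}$ suffices to express $S_h$ over $\mathcal G_{h-1}$. Add its entries and the coefficients of these expressions to $S_{h-1}$, and continue downwards.

**Lemma 3.1 (Removing denominators).** *If $f\in\mathcal G$ satisfies a nonzero homogeneous linear ODE over $\operatorname{Frac}\mathcal G_i$, then $f\in\mathcal G_{i+1}$.*

*Proof.* Take a tower with $h>i$ and $f\in R_h$, such that $K_i$ contains the coefficients of the ODE.

Every $R_j$ is simple, by induction. A nonzero differential ideal of $R_{j+1}$ generates the unit ideal in the localization $P_j$. So it meets $R_j$ nontrivially, and hence contains $1$.

Finitely generated differential modules over a simple ring are projective (see [1]): their Fitting ideals are differential, so each is $0$ or the whole ring. Filter $R_{j+1}$ by degree in its generators over $R_j$. The terms are finitely generated differential $R_j$-modules, so the successive quotients are projective. Thus $R_{j+1}$ is projective over $R_j$. Consequently $R_h$ is projective over $R_i$, and embeds in a free $R_i$-module.

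The $R_i$-module generated by $f,f',f'',\dots$ has finite rank. It therefore involves only finitely many coordinates of the free module. Since $R_i$ is Noetherian, it is finitely generated. So $f$ satisfies a *monic* linear ODE over $R_i$, and the companion matrix shows that $f\in\mathcal G_{i+1}$. ∎

### 3.2 Places and Descent

Let $k$ be an explicit field with transcendence basis $z_1,\dots,z_l,\pi$ over $C$. Let $C'$ be the algebraic closure of $C(z)$, and let
$$\mathcal K=\bigcup_{e\ge1}C'((\pi^{1/e})),$$
with valuation $v$ and valuation ring $\mathcal O$. Choose an embedding of $k$ in $\mathcal K$ over $C(z,\pi)$. The derivation extends to $\mathcal K$ as $D=\sum_jz_j'\,\partial_{z_j}+\pi'\,\partial_\pi$.

**Definition 3.2 (Place).** These data form a *place* of $k$ if $v(z_j')\ge0$ for all $j$ and $v(\pi')\ge v(\pi)$. Equivalently,
$$v(a')\ge v(a)\qquad\text{for all }a\in\mathcal K.\tag{2}$$
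A finite-dimensional differential module $V$ over $k$ is *regular* at the place if $V\otimes_k\mathcal K$ has a basis whose $\mathcal O$-span is stable under $D$. Otherwise it is *irregular*.

Places can be enumerated, and the Newton–Puiseux algorithm computes their embeddings. Every divisorial valuation of $k/C$ that satisfies (2) on $k$ comes from a place. For this, take a uniformizer $\pi$ and lifts $z_j$ of a transcendence basis of the residue field.

**Lemma 3.3 (Descent).** *Let $i\ge1$. Let $V\subseteq P_i$ be a finite-dimensional differential $K_i$-subspace that is regular at every place of $K_i$. Then $V\cap R_{i+1}\subseteq\mathcal G_i$.*

*Proof.* Let $f\in V\cap R_{i+1}$. Its derivatives generate a finitely generated $R_i$-module. Choose a basis of $V$ in which all these derivatives have coordinates in $R_i$. By regularity and (2), the valuations of these coordinates are bounded below at each place.

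Put $k=K_{i-1}$. Let $U$ be the $k$-span of $1$, $1/\det Y_{A_{i-1}}$ and the entries of $Y_{A_{i-1}}$. It is stable under $D$. Let $\bar X$ be the normalization of $\operatorname{Proj}\bigoplus_nU^n$, the projective closure of $\operatorname{Spec}P_{i-1}$.

Let $v$ be the valuation of one of the finitely many prime divisors of $\bar X$ at infinity. Choose $u\in U$ of least valuation, so that $v(u)<0$. The ring $k[U/u]$ is stable under $D$, because
$$(g/u)'=g'/u-(g/u)(u'/u).\tag{3}$$
Its normalization is stable too, by Seidenberg's theorem that derivations of a Noetherian domain containing $\mathbb Q$ preserve the integral closure [21]. The ideal generated by $1/u$ is differential, and so are its minimal primes. Hence $D$ preserves the valuation ring of $v$ and its maximal ideal. This gives (2), so $v$ comes from a place.

The coordinates of all $f^{(n)}$ thus have poles only at infinity, of bounded order. Since $\bar X$ is normal and projective, they lie in a finite-dimensional $k$-space. So $f$ satisfies a linear ODE over $K_{i-1}$, and Lemma 3.1 gives $f\in\mathcal G_i$. ∎

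**Theorem 3.4 (Normal form).** *Every finite set of ghost functions lies in a tower with the following properties.*

1. *Every $G_i$ is connected, and $G_0$ is commutative.*
2. *For $i\ge1$, every finite-dimensional differential $K_i$-subspace of $P_i$ that is not contained in $K_i$ is irregular at some place of $K_i$.*

*Proof.* Construct the tower downwards as in Section 3.1. After choosing $A_i$, take finitely many generators of the ideal of relations of $Y_{A_i}$ over $\operatorname{Frac}\mathcal G_i$. Clear denominators and add their coefficients to $S_i$. This makes $K_{i+1}$ and $\operatorname{Frac}\mathcal G_i$ linearly disjoint over $K_i$. In particular, their intersection is $K_i$.

Suppose $i\ge1$ and $V\subseteq P_i$ is regular everywhere. It is spanned by $V\cap R_{i+1}$, which lies in $\mathcal G_i\cap K_{i+1}\subseteq K_i$ by Lemma 3.3. This proves property 2.

Now let $V$ be the algebraic closure of $K_i$ in $K_{i+1}$. At each place, $V\otimes\mathcal K$ has a basis of idempotents, and their derivatives are zero. So property 2 gives $V=K_i$, and $G_i$ is connected for $i\ge1$.

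Finally, $K_1$ lies in a field $C(t,e^{c_1t},\dots,e^{c_nt})$, whose Galois group over $C$ is a product of $\mathbb G_a$ and a torus. The group $G_0$ is a quotient of this product. ∎

## 4 Degree Bounds from Irregularity

This section turns the irregularity from Theorem 3.4 into a degree bound.

### 4.1 Local Analysis

A *Riccati solution* of a nonzero linear differential operator $L$ is an element $u$ such that, formally, $L(e^{\int u})=0$. Write $L_q$ for the operator obtained by substituting $D+q$ for $D$. Its Riccati solutions are the elements $u-q$. The *polar part* of an element of a valued field is its class modulo the valuation ring.

The next two lemmas adapt classical Newton polygon and splitting arguments [14, 18, 24].

**Lemma 4.1 (Polar parts).** *Let $L$ be an operator of order $r$ over a discretely valued differential field of residue characteristic zero.*

1. *If (2) holds, the Riccati solutions of $L$ have finitely many polar parts.*
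2. *If (2) holds, scale $L$ so that its coefficients have minimum valuation $0$. Then the residue of an integral Riccati solution is a Riccati solution of the reduced operator.*
3. *Suppose instead that the valuation is* transversal*: $D$ preserves the valuation ring, and $p'$ is a unit for a uniformizer $p$. Then there are again finitely many polar parts. If $L$ is monic with integral coefficients, they have the form $np'/p$ for integers $0\le n<r$.*

*Finite lists containing these polar parts are computable, provided that expansions in a uniformizer and roots in the residue field are computable.*

*Proof.* For $L=\sum a_jD^j$, the Riccati equation is $\sum a_jp_j(u)=0$, where $p_0=1$ and $p_{j+1}=p_j'+up_j$. Reducing this equation proves part 2.

If $v(u)<0$, then $p_j(u)$ is $u^j$ plus terms of larger valuation. So the least of the valuations $v(a_ju^j)$ is attained twice, and the corresponding leading terms cancel. This leaves finitely many leading terms $q$ for $u$. Repeat with $L_q$ and $u-q$, which has a pole of smaller order. This proves part 1. For monic $L$, each step uses only the polar parts of the coefficients.

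For part 3, the derivation $\delta=(p/p')D$ satisfies (2) and induces zero on the residue field. Apply parts 1 and 2 to $\delta$ and $(p/p')u$. The reduced Riccati equations are nonzero polynomial equations, so $(p/p')u$ has finitely many values modulo $p$. If $L$ is monic and integral, then $(p/p')^rL$ reduces to $\delta(\delta-1)\cdots(\delta-r+1)$. ∎

At a place, identify polar parts with finite sums of negative powers of $\pi$ with coefficients in $C'$. Elements of $\mathcal K$ are represented by a ramification index, a lower bound on the valuation and a program for the coefficients.

**Lemma 4.2 (Splitting).** *Every finite-dimensional differential module $V$ over $\mathcal K$ has a computable decomposition $V=\bigoplus_qV_q$, indexed by polar parts, such that $D-q$ is regular on $V_q$. Morphisms preserve the decomposition, and the indices add in tensor products.*

The $q$ with $V_q\ne0$ are the *exponents* of $V$. A module is regular exactly if it has no nonzero exponent.

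*Proof.* Use induction on $n=\dim V$. After subtracting a scalar from $D$, assume that its matrix has trace zero. Find a cyclic vector $w$ by search, and let $D^n+a_1D^{n-1}+\dots+a_n$ annihilate it. Put
$$\rho=\max\bigl(0,\ \max_j(-v(a_j)/j)\bigr).$$
If $\rho=0$, the module is regular.

Otherwise $D$ has matrix $\pi^{-\rho}M$ in the basis $\pi^{j\rho}D^jw$, where $M$ is integral and its reduction $\bar M$ is not nilpotent. A change of basis alters the trace by a logarithmic derivative, which is integral by (2). So $\bar M$ has trace zero, and hence has two distinct eigenvalues.

Make $\bar M$ block diagonal, with two blocks of disjoint spectra. A change of basis $1+\pi^lT$, with $l>0$ and $T$ over $C'$, alters $M$ by $\pi^l[\bar M,T]$ plus terms of larger valuation. The commutator map is invertible on off-diagonal blocks. So these blocks can be removed order by order, and the induction hypothesis applies.

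If $T$ is the matrix of a morphism $V_q\to W_{\tilde q}$ in regular bases, then $(q-\tilde q)T$ has valuation at least $v(T)$. Hence $T=0$ when $q\neq\tilde q$. The claim about tensor products follows from Leibniz's rule. ∎

### 4.2 Flag Varieties

Let $K/k$ be a Picard–Vessiot extension of explicit fields, with ring $P$ and connected group $G$. Choose a Borel subgroup $B$, and put $F=K^B$. This is the function field of the smooth projective $k$-variety $X=(\operatorname{Spec}P)/B$, a form of $G/B$.

Consider the adjoint semisimple quotient of $G$. Let $e_0$ be the index of its root lattice in its weight lattice. Let $\omega_1,\dots,\omega_s$ be $e_0$ times the fundamental weights, viewed as characters of $B$. For $\lambda\in\Lambda^+=\sum_j\mathbb N\omega_j$, put
$$W_\lambda=\{f\in P:\ bf=\lambda(b)f\text{ for all }b\in B\}.$$
Highest weight theory, the Borel–Weil theorem and the description of $\operatorname{Pic}(G/B)$ [12], together with Section 2.3, give the following facts.

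- **(F1)** Each $W_\lambda$ is an irreducible differential module over $k$ with trivial determinant. Moreover $W_0=k$, and $\dim W_\lambda>1$ for $\lambda\ne0$. The products $W_\lambda W_\mu$ span $W_{\lambda+\mu}$.
- **(F2)** Each $W_\lambda$ is the space of sections of a globally generated line bundle on $X$. These bundles are pairwise nonisomorphic. The elements of $F$ are the quotients of two elements of a common $W_\lambda$.
- **(F3)** For every effective divisor $N$ on $X$, the divisor $e_0N$ is cut out by an element of some $W_\lambda$.

The spaces $W_\lambda$ are computable. Solve their defining linear conditions in increasing degree, until the dimension given by Weyl's formula is reached.

By (3) and (F2), $D$ preserves the local rings of $X$. At a prime divisor $Z$ with uniformizer $p$, each nonzero $f\in W_\lambda$ satisfies
$$f'/f\equiv\operatorname{ord}_Z(f)\,p'/p\quad\text{modulo the local ring.}\tag{4}$$

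Every prime divisor $Z$ is transversal. Otherwise, take $f$ cutting out $e_0Z$. By (4), $f'/f$ has no poles and so lies in $k$. Then $kf$ is a differential submodule, contradicting (F1).

### 4.3 The Degree Bound

Call $K/k$ *fully irregular* if $G$ is connected and each $W_{\omega_j}$ is irregular at some place of $k$. By Theorem 3.4 and (F1), every step of a tower in normal form is fully irregular. For the first step this is vacuous, since $s=0$. Witnessing places can be found by enumeration and Lemma 4.2.

**Theorem 4.3 (Degree bound).** *Let $K/k$ be fully irregular, and let $L\in F[D]$ be monic. One can compute a finite subset of $\Lambda^+$ containing every $\lambda$ for which $L$ has a Riccati solution*
$$c+f'/f,\qquad c\in k,\quad 0\ne f\in W_\lambda.$$

*Proof.* Fix a place, and write $\lambda=\sum_jn_j\omega_j$. It suffices to bound $n_j$ for each $j$ such that $W_{\omega_j}$ is irregular at this place.

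*Extreme exponents.* Choose a rational linear functional $\xi$ on the $\mathbb Q$-span of the exponents of $W_{\omega_1},\dots,W_{\omega_s}$ that separates these exponents. Let $q_+(\omega_j)$ and $q_-(\omega_j)$ be the exponents of $W_{\omega_j}$ with the largest and smallest values of $\xi$. Extend $q_\pm$ additively to $\Lambda^+$.

The exponents of $W_{\omega_j}$, counted with multiplicity, sum to zero because its determinant is trivial. Hence
$$w_j:=\xi\bigl(q_+(\omega_j)-q_-(\omega_j)\bigr)$$
is nonnegative, and it is positive if $W_{\omega_j}$ is irregular.

For $f\in W_\lambda$, let $f_+$ be its component of exponent $q_+(\lambda)$ in $W_\lambda\otimes\mathcal K$. By (F1), every other exponent of $W_\lambda$ has a smaller value of $\xi$. Therefore $(fg)_+=f_+g_+$. Also $(f')_+=(f_+)'$.

*An embedding of $F$.* The ring $P\otimes_k\mathcal K\cong\mathcal K[G]$ is a domain. So there is a $\mathcal K$-algebra homomorphism $\chi\colon P\otimes_k\mathcal K\to\mathcal K$ that, for each $j$, is nonzero on the component of $W_{\omega_j}\otimes\mathcal K$ of exponent $q_+(\omega_j)$. One is found by searching the points of $\operatorname{Spec}P$ that are algebraic over $k$, which are dense.

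Take a new variable $\tau$, and define
$$\sigma(f)=\sum_{n\ge0}\chi\bigl((D-q_+(\lambda))^nf_+\bigr)\frac{\tau^n}{n!}\quad(f\in W_\lambda),\qquad \sigma(a)=\sum_{n\ge0}a^{(n)}\frac{\tau^n}{n!}\quad(a\in\mathcal K).$$
The two definitions agree on $k$. Leibniz's rule shows that $\sigma$ is multiplicative and that
$$\sigma(f')=\bigl(\partial_\tau+\sigma(q_+(\lambda))\bigr)\sigma(f).\tag{5}$$
So the kernel of $\sigma$ on $W_\lambda$ is a differential submodule. It is proper by the choice of $\chi$, and hence zero by (F1).

Choose a root $\varepsilon$ of $\pi$ such that the embedding of $k$, the splittings and $\chi$ are defined over $C'((\varepsilon))$. The operator $D-q_+(\lambda)$ is regular on the component containing $f_+$. So the coefficients of $\sigma(f)$ have valuations bounded below, which means $\sigma(f)\in C'[[\tau]]((\varepsilon))$. By (F2), $\sigma$ induces a differential embedding
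$$\sigma\colon F\to\Omega=C'((\tau))((\varepsilon)),$$
where $\Omega$ carries the derivation $\partial_\tau$. The $\varepsilon$-adic valuation of $\Omega$ satisfies (2).

*Computability of the embedding.* Finitely many elements of $C'$ lie in a finitely generated $C$-algebra stable under all $\partial_{z_j}$, obtained by inverting denominators and separants. Hence, modulo any $\varepsilon^m$, finitely many elements of $C'[[\varepsilon]]$ lie in a computable finitely generated differential subring. Their images under $\sigma$ solve a polynomial initial value problem over $C'[\varepsilon]/(\varepsilon^m)$. So their $\varepsilon$-coefficients are Noetherian series in $\tau$ over $C'$.

Now apply the formula for $\sigma(f)$ to a regular basis of the component of exponent $q_+(\omega_j)$. The resulting series solve a linear ODE whose coefficients are integral and of the kind just described. So their $\varepsilon$-coefficients are computable Noetherian series as well. By multiplicativity, the same holds for every $\sigma(f)$.

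Lemma 2.1 gives a zero test for these series. Resultants and the Newton–Puiseux algorithm extend it to all Puiseux series that are algebraic over them, with computable coefficients. So the computation of Lemma 4.1(1) can be carried out for $\sigma(L)$.

*Comparison.* Suppose $c+f'/f$ is a Riccati solution of $L$. By (5),
$$\sigma(c+f'/f)=\sigma\bigl(c+q_+(\lambda)\bigr)+\frac{\partial_\tau\sigma(f)}{\sigma(f)},$$
and the last term is integral. So the polar part of $\sigma(c+q_+(\lambda))$ lies in the finite list computed for $\sigma(L)$. Taking coefficients of $\tau^0$ yields a finite set $E_+$ that contains the polar part of $c+q_+(\lambda)$. This set does not depend on $c$, $f$ or $\lambda$.

The same construction with $-\xi$ yields a finite set $E_-$ containing the polar part of $c+q_-(\lambda)$. The unknown $c$ cancels in the difference:
$$q_+(\lambda)-q_-(\lambda)\in E_+-E_-.$$
Extend $\xi$ linearly to include $E_+-E_-$. Then
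$$\sum_jn_jw_j\le\max\xi(E_+-E_-),$$
which bounds every $n_j$ with $w_j>0$. ∎

## 5 Solving Linear Equations over Ghosts

This section lifts three algorithms from one layer of a tower to the next, and uses them to compute relations.

### 5.1 Effective Fields

**Definition 5.1 (Effective field).** An explicit field $k$ is *effective* if algorithms for the following tasks are given.

- **(S)** For $0\neq L\in k[D]$, compute a $C$-basis of its solutions in $k$.
- **(E)** For $0\neq L\in k[D]$, compute an integer $e\ge1$ and a finite set $E\subseteq k$ such that $eu\in E+\operatorname{dlog}k^*$ for every Riccati solution $u\in k$.
- **(L)** For $u_1,\dots,u_m\in k$, compute the space of $n\in\mathbb Q^m$ with $\sum_jn_ju_j\in\mathbb Q\cdot\operatorname{dlog}k^*$.

The field $C$ is effective. Tasks (S) and (E) extend to first-order systems, because each coordinate satisfies a computable scalar equation. For a system, (E) covers every $u\in k$ such that $ye^{\int u}$ is a solution for some nonzero vector $y$ over $k$. Finitely many outputs of (E) can be merged by taking a common multiple of their integers $e$.

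**Lemma 5.2 (Comparing coefficients).** *Let $k'\supseteq k$ be explicit, let $b_1,\dots,b_n\in k'$ be linearly independent over $k$, and let $L\in k'[D]$ have order $r\ge1$. One can compute a first-order linear system over $k$ with the following property. If $z_j=f_je^{\int c}$ with $f_j,c\in k$, and $L(\sum_jz_jb_j)=0$, then $(z_j^{(l)})_{j\le n,\,l<r}$ solves the system.*

*Proof.* Make $L$ monic. Then
$$L\Bigl(\sum_jz_jb_j\Bigr)=\sum_jz_j^{(r)}b_j+\sum_{j,\ l<r}z_j^{(l)}w_{jl}$$
with computable $w_{jl}\in k'$. Choose a $k$-linear projection from the span of the $b_j$ and $w_{jl}$ onto the span of the $b_j$. Applying it expresses each $z_j^{(r)}$ through lower derivatives. ∎

In particular, if $k$ is effective, the solutions of $L$ in a given finite-dimensional $k$-subspace of $k'$ are computable. Take $c=0$, solve the system, and substitute the candidates into $L$.

**Proposition 5.3 (Primitives and exponentials).** *Let $k$ be effective. Let $k(\theta)$ be explicit, with $\theta$ transcendental over $k$ and either $\theta'\in k$ or $\theta'/\theta\in k$. Then $k(\theta)$ is effective.*

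This is a variant of results of Singer [23]. Appendix A proves it in the form needed here.

**Theorem 5.4 (Lifting).** *If $k$ is effective and $K/k$ is fully irregular, then $K$ is effective. Its algorithms are obtained uniformly from those for $k$.*

*Proof.* The group $B$ of $K/F$ is connected and solvable. So $K$ arises from $F$ by a chain of extensions as in Proposition 5.3 [18, §1.5]. Such a chain can be found by search, since candidates can be checked by elimination. It remains to show that $F$ is effective.

Make $L\in F[D]$ monic, and let $\Sigma$ be the set of prime divisors of $X$ at which a coefficient has a pole.

*(S).* For a solution $y$, the polar part of $y'/y$ at $Z$ is $\operatorname{ord}_Z(y)\,p'/p$. By Lemma 4.1(3), $y$ has no poles outside $\Sigma$, and its pole orders on $\Sigma$ are computably bounded. By (F3), $y\in f_0^{-1}W_\lambda$ for a computable $f_0\in W_\lambda$. Apply Lemma 5.2.

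*(L).* For each pole $Z$ of some $u_j$, find $f_Z\in W_{\lambda_Z}$ cutting out $e_0Z$. If $\operatorname{dlog}g$ is a rational combination of the $u_j$, then transversality confines the divisor of $g$ to these $Z$. So
$$g^{e_0}\in k^*\prod_Zf_Z^{m_Z}\quad\text{with}\quad\sum_Zm_Z\lambda_Z=0.$$
Conversely, every such product lies in $F$. The condition in (L) therefore says that
$$\sum_jn_ju_j-\sum_Zm_Z\operatorname{dlog}f_Z\in\mathbb Q\cdot\operatorname{dlog}k^*$$
for some rational $m_Z$ with $\sum m_Z\lambda_Z=0$. First impose the linear condition that the left side lies in $k$, and then use (L) for $k$.

*(E).* Let $u\in F$ be a Riccati solution. Lemma 4.1(3) gives finitely many choices for its polar parts on $\Sigma$. Fix one. At every other prime divisor $Z$, the polar part is $n_Zp'/p$ with $n_Z\in\mathbb N$. By (F3), some $f\in W_\lambda$ cuts out $e_0\sum n_ZZ$. By (4), $u-f'/(e_0f)$ has the chosen polar parts on $\Sigma$ and no other poles.

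Linear algebra finds one function $u_0$ with these polar parts and no other poles, or shows that the choice is impossible. Since $X$ is projective and geometrically irreducible,
$$e_0(u-u_0)=c+f'/f\qquad\text{for some }c\in k.\tag{6}$$
So $fe^{\int c}$ solves the $e_0$-th symmetric power of $L_{u_0}$. Theorem 4.3 leaves finitely many values of $\lambda$.

For each value, apply Lemma 5.2 to a basis of $W_\lambda$, and then apply (E) for $k$. This confines a known multiple of $c$ to finitely many known classes modulo $\operatorname{dlog}k^*$. The class of $f'/f$ modulo $\operatorname{dlog}F^*$ depends only on $\lambda$. So (6) gives the required output. ∎

### 5.2 Relations of One Layer

The next proposition follows Hrushovski's method [5, 9], with an effective field in place of $C(t)$.

**Proposition 5.5 (Relations).** *Let $k=K_i$ be an effective field in a tower, and let $Y=Y_{A_i}$. There is a procedure that, whenever it halts, returns the ideal of relations of $Y$ over $k$. It halts if $G=G_i$ is connected.*

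*Proof. Relations of bounded degree.* Let $y$ be the vector of the $n$ monomials of degree at most $d$ in the entries of $Y$. It satisfies $y'=My$ for a matrix $M$ over $k$. The relation space
$$N=\{a\in k^n:a\cdot y=0\}$$
is stable under $\nabla a=a'+M^{\mathsf T}a$.

Suppose $m=\dim N>0$. A generator $\eta$ of $\bigwedge^mN\subseteq(k^n)^{\otimes m}$ satisfies $\nabla\eta=-u\eta$ for some $u\in k$. By (E), $eu=u_0+\operatorname{dlog}g$ with $u_0\in E$. So $g\eta^{\otimes e}$ solves $\nabla\zeta=-u_0\zeta$.

For each $m\le n$ and each $u_0$, compute all solutions $\zeta$ by (S). Use Lemma 2.1 to find those whose contraction with $y$ in the first tensor factor vanishes. Their slices in that factor lie in $N$. They span $N$, because $g\eta^{\otimes e}$ is among these solutions. This computes $N$.

*The dimension.* Take $d\ge d(r)$, where $r$ is the size of $Y$. Let $H\subseteq\mathrm{GL}_r(C)$ be the zero set of the polynomials of degree at most $d$ that vanish on $G$. It is the stabilizer of this space of polynomials under right translation, so it is a group. Theorem 2.2 gives $G\subseteq H\subseteq\tilde H$, and hence $(H^\circ)^t\subseteq G$.

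Left translation preserves degrees, so the zero set of $N$ in $\mathrm{GL}_r$ equals $YH$ over $K_{i+1}$. Use zero tests to find its $k$-irreducible component $Z$ through $Y$. Continue only if $Z$ is geometrically irreducible. This holds for connected $G$, because $\operatorname{Spec}P_i$ then lies in a single geometric component, and these components are disjoint.

Now $Z=YH^\circ$ over $K_{i+1}$, and $G\subseteq H^\circ$. Compute $H^\circ$ as the stabilizer of $Z$, together with a basis $\chi_1,\dots,\chi_l$ of its characters. The functions in $k[Z]$ that transform by $\chi_j$ form a line, since this holds after extending scalars. Find a generator $f_j$ of that line. Then $f_j(Y)\ne0$, and $u_j=\operatorname{dlog}f_j(Y)$ is fixed by $G$. So $u_j\in k$, and it is found by search and zero tests.

A character $\prod\chi_j^{n_j}$ has finite order on $G$ exactly if $\sum n_ju_j\in\mathbb Q\cdot\operatorname{dlog}k^*$. Since $G$ contains $(H^\circ)^t$, the dimension of the space returned by (L) is the codimension of $G$ in $H^\circ$. This determines $\dim G$.

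Finally, increase $d$ until the component through $Y$ has dimension $\dim G$. That component is $\operatorname{Spec}P_i$. ∎

## 6 Strongest Algebraic Invariants

The normal form of Section 3 was obtained without an algorithm. This causes no difficulty, because a suitable tower can be recognized from the bottom up.

**Theorem 6.1 (Algebraic relations).** *There is an algorithm that takes $C$ and a polynomial initial value problem over $C$, with solution $x(t)\in C[[t]]^n$, and behaves as follows. Whenever it halts, it returns generators of*
$$\{p\in C[x_1,\dots,x_n]:p(x(t))=0\}.$$
*It halts if all components of $x(t)$ are algebraic over $\operatorname{Frac}\mathcal G$.*

*Proof.* Enumerate all descriptions of towers, and process them in parallel. Each process starts with the effective field $K_0=C$.

Given an effective $K_i$, run Proposition 5.5 to make $K_{i+1}$ explicit and to compute $G_i$. Check that $G_i$ is connected, and search for places witnessing full irregularity. If this succeeds, Theorem 5.4 makes $K_{i+1}$ effective.

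Once $K_h$ is explicit, search for nonzero polynomials over $K_h$ that vanish on the components of $x(t)$, using Lemma 2.1. Successive factorization and zero tests then make $K_h(x(t))$ explicit. Elimination gives the required ideal.

Every process that finishes returns the correct ideal. If the components are algebraic over $\operatorname{Frac}\mathcal G$, Theorem 3.4 gives a tower in normal form containing the coefficients of their equations. The process for that tower finishes. ∎

In particular, algebraic independence of ghost functions is decidable.

**Theorem 6.2 (Strongest invariants).** *Given a ghost system $x'=f(x)$ and semialgebraic sets $I$ and $Q$, one can compute the strongest algebraic invariant of $x'=f(x)\,\&\,Q$ for $I$.*

*On an arbitrary polynomial ODE, the same algorithm is correct whenever it halts. It halts if, for every $C$, all solutions from points of $C^n$ are algebraic over $\operatorname{Frac}\mathcal G$.*

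*Proof.* Compute the real Zariski closure $\bar I$ of $I$ [2]. Let $S$ consist of the states in $\bar I$ from which the solution stays in $Q$ on some interval $[0,T]$ with $T>0$. This set is computable and semialgebraic, by the characterization of local progress in [17, §6.1], applied after adding a clock.

Let $J\subseteq\mathbb C[x]$ be the ideal of polynomials that vanish on $S$ together with all their Lie derivatives. Its real zero set $Z_J$ contains $S$. It is invariant, because $J$ is closed under Lie derivatives. States in $\bar I\setminus S$ cannot evolve in $Q$ for positive time. So $\bar I\cup Z_J$ is an algebraic invariant.

Conversely, an algebraic invariant containing $I$ contains $\bar I$ and a short solution arc from each point of $S$. Its defining polynomials therefore lie in $J$. Hence $\bar I\cup Z_J$ is the strongest algebraic invariant.

It remains to compute $J$, which is defined over $\overline{\mathbb Q}$. Decompose the complex Zariski closure of $S$ into irreducible components. For each component, let $C$ be the algebraic closure of its function field over $\overline{\mathbb Q}$, and let $x(t)$ be the solution from its generic point. All Lie derivatives of $p\in\overline{\mathbb Q}[x]$ vanish on the component exactly if $p(x(t))=0$. So apply Theorem 6.1, contract the resulting ideals to $\overline{\mathbb Q}[x]$ by elimination, and intersect them. ∎

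The computed set is semialgebraic over $\mathbb Q$, so its invariance has a dL proof by [17].

The second part of the theorem covers ODEs that are not of the form (1). For instance, the running example of [17],
$$u'=-v+\tfrac u4(1-u^2-v^2),\qquad v'=u+\tfrac v4(1-u^2-v^2),$$
has the solutions $u\pm iv=(u_0\pm iv_0)\,e^{\pm it}\bigl(\rho+(1-\rho)e^{-t/2}\bigr)^{-1/2}$, where $\rho=u_0^2+v_0^2$.

**Corollary 6.3 (Switching).** *Let $\alpha_1,\dots,\alpha_s$ be ghost systems on the same variables, without domain constraints and possibly with different block structures. The strongest algebraic invariant of $(\alpha_1\cup\dots\cup\alpha_s)^*$ is computable for every semialgebraic initial set.*

*Proof.* Treat each irreducible component of the complex Zariski closure of the initial set separately. The proof of Theorem 6.2 computes the least variety containing it that is invariant under a given $\alpha_i$. This variety is irreducible, because its ideal is the kernel of a map into $C[[t]]$. Apply the $\alpha_i$ in turn until nothing changes. Each change raises the dimension, so the process stops. The real points of the union of the resulting varieties form the required set. ∎

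**Corollary 6.4 (First integrals).** *Generators of the field of rational first integrals of a ghost system are computable.*

*Proof.* The argument is the usual one for invariants of group actions [11]. Let $a=(a_1,\dots,a_n)$ be indeterminates, and let $x(t)$ be the solution from $a$. Its ideal of relations $J$ is defined over $\mathbb Q(a)$. Compute the reduced Gröbner basis of $J$.

Let $D_a$ be the Lie derivative in the variables $a$. Since $D_ax(t)=\frac{d}{dt}x(t)$, applying $D_a$ to coefficients preserves $J$. Applied to a basis element, it gives an element of $J$ in normal form, which must be zero. So all coefficients of the basis are first integrals.

Conversely, if $r=p/q\in\mathbb Q(x)$ is a first integral, then $p-r(a)q\in J$ and $q\notin J$. Comparing the normal forms of $p$ and $q$ shows that $r(a)$ lies in the field generated by those coefficients. ∎

These results hold although safety of ghost systems is undecidable, by a standard encoding of Hilbert's tenth problem [16]. Ghosts generate $\sin t$ and $\sin(a_jt)$ for arbitrary constants $a_j$. A state with $3<t<4$, $\sin t=0$, all $\sin(a_jt)=0$ and $p(a)=0$ is reachable exactly if the polynomial $p$ has an integer zero.

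## 7 Related Work

This discussion concentrates on methods that are complete for some class of algebraic invariants.

*Invariant Generation.* Template methods [3, 7, 20] search within a prescribed degree. Simmons and Platzer [22] generate invariants by differential elimination. Strongest algebraic invariants are computable for linear ODEs and unguarded linear hybrid automata [15], building on the result for affine programs [10]. The dimension argument in Corollary 6.3 is familiar from that linear setting.

*First Integrals.* Huang, Liu and Zhang [25] recently gave an algorithm for the existence of rational first integrals in the plane. Corollary 6.4 treats every dimension, but only ghost systems.

*Differential Galois Theory.* The closest results are those of Hrushovski and Singer. Hrushovski's algorithm [5, 9] treats linear systems with rational function coefficients, which covers a clock followed by one ghost block. Singer [23] solves linear equations over certain Liouvillian fields, and Risch [19] describes the relations among elementary functions. Those coefficient fields have no semisimple layers, so the problem addressed by Theorem 4.3 does not arise there.

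The rings $\mathcal G_i$ are analogues, without singularities, of the $D^n$-finite functions [13]. Lemma 3.3 is related in spirit to Buium's theorem that projective varieties with a derivation become constant over a strongly normal extension [4]. The normal form, the degree bound and the resulting algorithms for towers of arbitrary height are the new contributions.

## 8 Conclusion

For ghost systems, the search for algebraic invariants terminates with the strongest one. Together with the completeness theorem of Platzer and Tan, this makes algebraic invariant reasoning for these systems fully automatic.

The polynomial form of the ghosts is used in Lemma 3.3, which needs all poles to lie at infinity. With rational coefficients, a semisimple layer can be regular at every place, and Theorem 4.3 then gives no bound. Such towers, and arbitrary polynomial ODEs, are left open.

## A Primitives and Exponentials

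This appendix proves Proposition 5.3, following the approach of Singer [23].

Write $\theta'=a$ in the primitive case and $\theta'=a\theta$ in the exponential case. Call $\theta=\infty$ *special*, and also $\theta=0$ in the exponential case. The special valuations satisfy (2). All other primes of $k[\theta]$ are transversal, because the Picard–Vessiot ring $k[\theta]$, respectively $k[\theta^{\pm1}]$, is simple.

**(L).** Suppose $\operatorname{dlog}g$ is a rational combination of the $u_j$. By transversality, $g$ is an element of $k^*$ times a product of powers of known primes $p$. These are the poles of the $u_j$, together with $\theta$ in the exponential case. Impose the linear condition
$$\sum_jn_ju_j-\sum_pm_p\operatorname{dlog}p\in k,$$
and then use (L) for $k$.

**(E).** Make $L$ monic, and let $u$ be a Riccati solution. Lemma 4.1 gives finitely many choices for its polar parts at the special points and at the poles of the coefficients. For each choice, partial fractions give a function $u_0$ with these polar parts and no other poles.

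The remaining polar parts of $u$ are those of $f'/f$ for a monic $f\in k[\theta]$. In the exponential case, divide $f$ by $\theta^{\deg f}$. In both cases $f'/f$ then vanishes at infinity, and
$$u=u_0+c+f'/f\qquad\text{with }c\in k.$$
By Lemma 4.1(2), $c$ is a Riccati solution of the reduction of $L_{u_0}$ at infinity. Apply (E) for $k$.

**(S).** Lemma 4.1(3) bounds the poles of a solution $y$ away from the special points. By Lemma 5.2, it remains to bound the exponent $n$ in the leading term $y_0\theta^n$ of $y$ at each special point.

*Exponential case.* The residue of $y'/y$ is $na+\operatorname{dlog}y_0$, and it is a Riccati solution of the reduced operator. So $ena\in E+\operatorname{dlog}k^*$ for computable $e$ and $E$. Since $\theta$ is transcendental and there are no new constants, $a\notin\mathbb Q\cdot\operatorname{dlog}k^*$. Thus (L) for $k$ yields at most one $n$ for each element of $E$.

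*Primitive case.* Put $\pi=1/\theta$. Scale $L$ to be integral at infinity, with reduction $L_0\ne0$. For $y=\theta^n\sum_{j\ge0}y_j\pi^j$, the equation $Ly=0$ reads
$$L_0y_j+\sum_{i<j}L_{ji}(n)\,y_i=0\qquad(j\ge0),\tag{7}$$
where the $L_{ji}(n)\in k[D]$ are computable and polynomial in $n$.

Inductively, $y_j$ lies in a computable finite-dimensional $C$-space $U_j\subseteq k$ that does not depend on $n$. Indeed, (7) puts $L_0y_j$ in a known finite-dimensional $C$-space. Compose $L_0$ with an operator annihilating that space, and use (S) for $k$.

Let $N_m$ be the set of $n\in C$ for which the equations (7) with $j\le m$ have a solution with $y_j\in U_j$ and $y_0\ne0$. Linear algebra computes $N_m$, which is finite or cofinite. It suffices to show that some $N_m$ is finite.

Suppose not. Then every truncated system is solvable with $y_0\ne0$ when $n$ is a constant indeterminate $\nu$. The solution spaces are finite-dimensional over $C(\nu)$, so their projections stabilize, and the whole system (7) has a solution with $y_0\neq0$. Thus the twisted operator $L_{\nu a\pi}$ has a solution of valuation $0$ in $k(\nu)((\pi))$. Substituting $\nu+l$ for $\nu$ and multiplying by $\theta^l$ gives solutions of the same operator with every integer valuation.

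Nonzero constants of $k(\nu)((\pi))$ have valuation $0$. To see this, suppose $\theta^l(g_0+g_1\pi+\cdots)$ is constant, with $g_0\ne0$ and $l\ne0$. Then $g_0'=0$ and $g_1'=-lag_0$. So $a$ has a primitive in $k(\nu)$, and hence in $k$ after specializing $\nu$. Subtracting this primitive from $\theta$ gives a new constant of $k(\theta)$, which is impossible.

Solutions with distinct valuations are therefore linearly independent over the constants. There are infinitely many of them, which contradicts the finite order of $L$. ∎
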